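\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\ndelta{\delta\hspace{-0.50em}\slash\hspace{-0.05em}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}

\begin{document}

\begin{center}
{\Large\bf Gluing the towers of subleading BMS charges\\[1mm] along null infinity}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{15pt}
\underline{ABSTRACT}
\end{center}

\noindent
We determine which changes gravitational radiation can produce in the towers of subleading BMS and dual BMS charges. At any finite order in the $1/r$ expansion, and for data of any size, two cuts of null infinity can be joined exactly by a vacuum evolution that radiates in every direction if and only if their ten Newman-Penrose charges agree and the Moreschi mass aspect is everywhere smaller on the later cut. In particular, all the other subleading supertranslation charges and their duals can be given arbitrary values simultaneously, at an arbitrarily small cost in energy. We also sum the dual tower for the full BMS algebra and show that it is an exact variation precisely for rotations.

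\section{Introduction}

Godazgar, Godazgar and Pope extended the BMS charges of Barnich and Troessaert \cite{BarTro} away from null infinity \cite{fakenews}, and then constructed a dual version of the resulting tower \cite{dual0,tower}:
\begin{equation}\label{towers}
\ndelta\cQ=\sum_{k\ge0}\frac{\ndelta\cQ_k}{r^k},\qquad
\ndelta\widetilde\cQ=\sum_{k\ge0}\frac{\ndelta\widetilde\cQ_k}{r^k}.
\end{equation}
Ref.~\cite{tower} analyses the dual supertranslation charges for $k\le3$. Its main result is that at $k=3$, for $\ell=2$ supertranslations, the two towers together give the ten conserved Newman-Penrose (NP) charges \cite{NP}. The dual tower has since been derived from the Holst term \cite{GGPerry} and extended to polyhomogeneous spacetimes \cite{poly}. Macaulay \cite{Mac} identified the linear part of both towers at every order with the higher NP charges of linearised gravity, and showed that a coupling to the mass aspect spoils their conservation (see also Ref.~\cite{Geiller}).

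These results test given charges for conservation. They leave open a more basic question: given the values of all the charges on one cut, which values can they take on a later cut? Two restrictions are known. The NP charges cannot change, and the Moreschi mass aspect $P$ \cite{Moreschi} cannot increase at any angle. There might well be others. For instance, the change in a subleading charge might be bounded by the radiated energy, or some non-linear, non-local combination of charges might be monotonic.

In this paper, we shall answer the question at every finite order. Theorem \ref{thm} states that any two sets of smooth data, labelled $-$ and $+$, that satisfy
\begin{equation}\label{cond}
\cQ^{(NP)+}=\cQ^{(NP)-},\qquad P^+(x)<P^-(x)\quad\text{for all }x\in S^2,
\end{equation}
are joined exactly by a smooth news tensor of compact support. No smallness or symmetry is assumed, and all spherical harmonics are matched at once. As in Refs.~\cite{fakenews,tower}, we work with the $1/r$ expansion of the full non-linear Einstein equation.

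This is a characteristic gluing theorem along null infinity. Aretakis \cite{Aretakis} related gluing to conserved charges, including the NP constant, for the linear wave equation. For the Einstein equation on null hypersurfaces at finite distance, Aretakis, Czimek and Rodnianski \cite{ACR} glued data close to Minkowski space up to ten linearly conserved charges. Further such charges appear when more transverse derivatives are matched \cite{CCG,Sansom}. Czimek and Rodnianski \cite{CR} removed the ten obstructions with high-frequency waves, subject to a positivity condition on the energy. We borrow from these works the combination of a linear analysis, an implicit function theorem and high-frequency waves.

At null infinity, the number of linear obstructions grows without bound with the order. We remove them using the coupling to a time-dependent mass. The coefficient of this coupling appears in Ref.~\cite{Mac}, and its effect on higher NP charges is familiar from the study of late-time tails \cite{BR,LO}. Our contribution is to show that every obstruction other than \eqref{cond} can be removed simultaneously and exactly.

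Section \ref{sec:pre} sets up the Einstein equation as a hierarchy. Section \ref{sec:dual} sums the dual tower and relates the charges to the data. We state the gluing theorem and its consequences in section \ref{sec:thm}, and prove it in section \ref{sec:proof}. Section \ref{sec:dis} discusses its scope. The structural facts about the hierarchy are derived in appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

We write the metric in Bondi coordinates \cite{bondi,sachs} as\footnote{In the notation of Ref.~\cite{tower}, $V=rF$, $U^I=C^I$, $L^I=C_1^I$, $t_{3\,IJ}=D_{IJ}$, and $t_{4\,IJ}$ is the trace-free part of $E_{IJ}$.}
\begin{equation}
ds^2=-\frac Vr e^{2\beta}du^2-2e^{2\beta}du\,dr+r^2h_{IJ}(dx^I-U^Idu)(dx^J-U^Jdu),\qquad \det h=\det\omega .
\end{equation}
Indices are moved with the unit round metric $\omega_{IJ}$, whose derivative and Laplacian are $D_I$ and $\Box$, except that $h^{IJ}$ is the inverse of $h_{IJ}$. Angle brackets denote the symmetric trace-free part, and $t^2=t_{IJ}t^{IJ}$. The determinant condition is solved by
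\begin{equation}
h_{IJ}=\sqrt{1+\tfrac12t^2}\;\omega_{IJ}+t_{IJ},\qquad t=\frac Cr+\sum_{k\ge3}\frac{t_k}{r^k},
\end{equation}
with $t$ trace-free. We set $t_1=C$ and $t_2=0$. The other functions have the expansions $\beta=O(r^{-2})$,
\begin{equation}
V=r+F_0+O(r^{-1}),\qquad U^I=-\frac{D_JC^{IJ}}{2r^2}+\frac{L^I}{r^3}+O(r^{-4}).
\end{equation}
By a \emph{vacuum solution} we mean a solution in formal power series of this form.

\subsection{The hierarchy}

The news and the Moreschi mass aspect are
\begin{equation}
N_{IJ}=\partial_uC_{IJ},\qquad P=-\tfrac12F_0-\tfrac14D_ID_JC^{IJ}.
\end{equation}
The average of $P/G$ over the sphere is the Bondi energy. Equations (2.25) and (2.26) of Ref.~\cite{fakenews} read
\begin{align}
\partial_uP&=-\tfrac18N^2,\label{uP}\\
\partial_uL_I&=\tfrac13D_IF_0+\tfrac16(\Box-1)D^JC_{IJ}-\tfrac16D_ID_JD_KC^{JK}\notag\\
&\quad+\tfrac18C^{JK}D_IN_{JK}+\tfrac58N^{JK}D_IC_{JK}-\tfrac23N^{JK}D_JC_{KI}.\label{uL}
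\end{align}
The remaining equations determine $\partial_ut_k$ for $k\ge3$ and all the other coefficients. The news is free, as are the initial values of $C$, $P$, $L$ and the $t_k$ \cite{bondi,sachs,MW}.

Fix $n\ge4$. The \emph{data of order $n$} on a cut $u=\text{const}$ are
\begin{equation}
X=(C,P,Z),\qquad Z=(L,t_3,\dots,t_n).
\end{equation}
We give $C$ and $P$ \emph{weight} 1, $L$ weight 2, $t_k$ weight $k$ and $N$ weight 0. For an integer $q\ge2n$, let $\cX^q$ be the space of data with Sobolev regularity
\begin{equation}
C,P\in H^q(S^2),\qquad L\in H^{q-3}(S^2),\qquad t_k\in H^{q-2k+2}(S^2),
\end{equation}
and let $\cZ^q$ be the corresponding space for $Z$. The following is proved in appendix \ref{app}.

\begin{lemma}\label{lem:str}
The data of order $n$ obey a closed, rotationally covariant system, consisting of $\partial_uC=N$, equation \eqref{uP} and
\begin{equation}\label{uZ}
\partial_uZ=\cA X+\cN(X,N).
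\end{equation}
Here $\cA$ is linear, and $\cN$ is a polynomial in $X$, $N$ and their angular derivatives with no constant or linear terms. Moreover:
\begin{itemize}
\item[(a)] The $u$-derivative of a component of weight $k\ge2$ is homogeneous of weight $k-1$ and at most linear in $N$.
\item[(b)] $\cA$ is bounded from $\cX^q$ to $\cZ^q$. The $P$ term of $\cA$, and $\cN$, are continuous polynomial maps from $\cX^q\times H^q$ to $\cZ^{q+2}$.
\end{itemize}
\end{lemma}

By (a), the system is solved by successive integrations in $u$. Solutions therefore exist on any interval and depend polynomially on the initial data and the news.

\subsection{Linearised equations}

Put $\tau_1=C$, $\tau_{2\,IJ}=-\frac12D_{\langle I}L_{J\rangle}$ and $\tau_k=t_k$ for $k\ge3$. The tensor $\tau_2$ is equivalent to the $\ell\ge2$ part of $L$. We linearise equation \eqref{uZ} about $X=(0,M(u),0)$, with $M$ independent of the angles. On a tensor harmonic with $\ell\ge2$, appendix \ref{app} gives
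\begin{equation}\label{chain}
\partial_u\tau_2=\alpha_1\tau_1+\tfrac13D_{\langle I}D_{J\rangle}P,\qquad
\partial_u\tau_{k+1}=\alpha_k\tau_k+\gamma_kM\tau_{k-1}\quad(k\ge2),
\end{equation}
where
\begin{gather}
\alpha_1=\pm\tfrac1{24}(\ell-1)\ell(\ell+1)(\ell+2),\quad \alpha_2=1,\quad
\alpha_k=\frac{(k-1)(\ell+1-k)(\ell+k)}{2(k+1)(k-2)}\quad(k\ge3),\label{alpha}\\
\gamma_2=\tfrac12,\qquad\gamma_3=0,\qquad\gamma_k=\frac{(k-1)^2}{k}\quad(k\ge4).\label{gamma}
\end{gather}
The upper sign is for electric parity and the lower for magnetic parity. Writing $[1]$ for the $\ell=1$ part, we also have
\begin{equation}\label{L1}
\partial_uL_{[1]}=-\tfrac23DP_{[1]}.
\end{equation}
Setting $M=0$ gives $\cA$. Since $\alpha_k$ vanishes precisely when $k=\ell+1$, we split $Z$ into four parts:
\begin{itemize}
\item the \emph{driven} part, consisting of the harmonics of $\tau_k$, $2\le k\le n$, with $\ell\ge\max(2,k-1)$;
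\item the \emph{centre of mass}, which is the electric part of $L_{[1]}$;
\item the \emph{NP part}, consisting of the ten $\ell=2$ components of $t_4$;
\item the finite-dimensional remainder $E$. It consists of the angular momentum $E_1$, which is the magnetic part of $L_{[1]}$, and the harmonics of $t_k$, $5\le k\le n$, with $2\le\ell\le k-2$.
\end{itemize}
If the last two parts vanish initially, they remain zero in the linear theory about flat space, whatever $C$ and $P$ do.

\section{Dual BMS charges at all orders}\label{sec:dual}

Let $\xi$ be a BMS generator with $\xi^u=s+\frac u2D_IY^I$, where $s$ is a supertranslation and $Y$ a conformal Killing vector. By appendix B of Ref.~\cite{tower},
\begin{equation}
\ndelta\widetilde\cQ=\frac1{32\pi G}\int_S g^{cd}\,\delta_\xi g_{ac}\,\delta g_{bd}\;dx^a\wedge dx^b .
\end{equation}
As $\delta g_{rI}=0$ and $g^{uu}=g^{uI}=0$, only angular values of $c,d$ contribute (compare Ref.~\cite{Mac}). With $\widetilde t^{\,IJ}=t_K{}^I\epsilon^{JK}$, the whole tower is therefore
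\begin{equation}\label{dualall}
\ndelta\widetilde\cQ=\frac{r^2}{32\pi G}\int d\Omega\;\epsilon^{IJ}h^{KL}\delta_\xi h_{IK}\,\delta h_{JL}
=\frac{r^2}{32\pi G}\int d\Omega\;\frac{\delta_\xi t_{IJ}\,\delta\widetilde t^{\,IJ}}{\sqrt{1+\frac12t^2}} .
\end{equation}
The second equality is checked in an orthonormal frame that diagonalises $t$.

For a supertranslation, the field-independent part of $\delta_\xi t$ is $-2D_{\langle I}D_{J\rangle}s/r$. This gives the second of the integrable parts
\begin{equation}\label{Qk}
\cQ_k[s]=-\frac1{16\pi G}\int d\Omega\;s\,D_ID_Jt_{k+1}^{IJ},\qquad
\widetilde\cQ_k[s]=-\frac1{16\pi G}\int d\Omega\;s\,D_ID_J\widetilde t_{k+1}^{\,IJ},\qquad k\ge2,
\end{equation}
which were identified at all orders in Ref.~\cite{Mac}. As $s$ varies, they measure the electric and magnetic parts of $t_{k+1}$. For $k=3$ and $\ell=2$ they are the ten NP charges, so the NP part of $Z$ is exactly conserved \cite{NP,fakenews,tower}. The split into integrable and non-integrable parts is ambiguous. This will not matter, since we shall control the data themselves.

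Equation \eqref{dualall} also decides when no split is needed.

\begin{proposition}
Let $k\neq1$. The one-form $\ndelta\widetilde\cQ_k[\xi]$ on the space of vacuum solutions is exact on every cut if and only if $\xi$ is a rotation. For the rotation $Y^I=\epsilon^{IJ}D_J\zeta$, with $\zeta$ an $\ell=1$ harmonic,
\begin{equation}\label{rot}
\ndelta\widetilde\cQ=\delta\Big(\frac{r^2}{16\pi G}\int d\Omega\;\zeta\,R[h]\Big),
\end{equation}
where $R[h]$ is the scalar curvature of $h_{IJ}$.
\end{proposition}

\begin{proof}
For a rotation, $\delta_\xi h=\mathcal L_Yh$. Let $\nabla$ be the derivative of $h$. In an $h$-orthonormal frame, $(\mathcal L_Yh)_{11}=2\nabla_1\nabla_2\zeta$ and $(\mathcal L_Yh)_{12}=(\nabla_2\nabla_2-\nabla_1\nabla_1)\zeta$. The first integrand in \eqref{dualall} is then $2\nabla^I\nabla^J\zeta\,\delta h_{IJ}$, with indices raised by $h$. Since $\delta h$ is $h$-trace-free, $\delta R=\nabla^I\nabla^J\delta h_{IJ}$, and \eqref{rot} follows.

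Conversely, take a two-parameter family of solutions in which, on the cut, $N$ is shifted by $a_1N'$ and $t_{k+1}$ by $a_2t'$, with the other data fixed. The news enters $\delta_\xi C$ only through $\xi^uN$. So the exterior derivative of $\ndelta\widetilde\cQ_k$ on this family is proportional to $\int d\Omega\,\xi^uN'_{IJ}\widetilde{t'}{}^{IJ}$. This vanishes for all $N'$, $t'$ and $u$ only if $s=0$ and $D_IY^I=0$.
\end{proof}

Equation \eqref{rot} is an instance of the Fujiki-Donaldson description of scalar curvature as a moment map \cite{FD}.

\section{The gluing theorem}\label{sec:thm}

\begin{theorem}\label{thm}
Let $n\ge4$, and let $X^-$ and $X^+$ be smooth data of order $n$. The following are equivalent.
\begin{itemize}
\item[(i)] $X^-$ and $X^+$ have the same NP charges, and $P^+<P^-$ everywhere on $S^2$.
\item[(ii)] For some $T>0$ there is a smooth vacuum solution with $X(0)=X^-$ and $X(T)=X^+$, whose news does not vanish identically on any generator $[0,T]\times\{x\}$.
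\item[(iii)] Such a solution exists for every sufficiently large $T$, with news vanishing near $u=0$ and $u=T$ and satisfying $\sup|N|=O(T^{-1/2})$.
\end{itemize}
\end{theorem}

Clearly (iii) implies (ii). Equation \eqref{uP} and the conservation of the NP charges show that (ii) implies (i). We prove that (i) implies (iii) in section \ref{sec:proof}.

The weak inequality $P^+\le P^-$ would not suffice. Equality at a point forces the news to vanish on that generator, and hence forces $C^+=C^-$ there.

Taking $P^-(x)-P^+(x)$ to be a small constant gives the first consequence.

\begin{corollary}\label{cor1}
Start from any smooth data. Prescribe the final shear, the final $L^I$, and the final charges $\cQ_k[s]$ and $\widetilde\cQ_k[s]$ for all $s$ and $2\le k\le n-1$, by arbitrary smooth tensors in \eqref{Qk}. If the NP charges keep their initial values, all these values are attained simultaneously by a vacuum evolution that radiates as little energy as we wish.
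\end{corollary}

The second consequence is a classification of all monotonicity laws.

\begin{corollary}\label{cor2}
Let $\mathcal F$ be a real function of the smooth data of order $n$, continuous in the $C^\infty$ topology and not necessarily local or polynomial. Then $\mathcal F$ is non-increasing along every vacuum solution if and only if $\mathcal F(X)=\mathcal G(\cQ^{(NP)},P)$, where $\mathcal G$ is non-decreasing in $P$ for the pointwise order.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{uP}. For necessity, let $X$ and $X'$ have the same NP charges, with $P'\le P$. By the theorem, $X$ evolves into the data obtained from $X'$ by lowering $P'$ by any positive constant. By continuity, $\mathcal F(X')\le\mathcal F(X)$. If $P'=P$, we may exchange $X$ and $X'$ to obtain equality.
\end{proof}

\section{Construction of the news}\label{sec:proof}

Assume (i), and put $\ve=2/T$. Let $X^\pm_\ve$ be obtained from $X^\pm$ by multiplying each component of weight $k$ by $\ve^k$, so that
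\begin{equation}
X^\pm_\ve=\ve\,(C^\pm,P^\pm,0)+O(\ve^2).
\end{equation}
By Lemma \ref{lem:str}(a), this rescaling, together with $u\to\ve u$, maps solutions to solutions and preserves the values of $N$. It therefore suffices, for all small $\ve$, to join $X^-_\ve$ at $u=-1$ to $X^+_\ve$ at $u=1$ with $N=O(\ve^{1/2})$.

We first solve the problem with null dust allowed. The interval $[-1,0]$ is used to cancel the drift of the centre of mass. On $[0,1]$ we match the driven part at first order in $\ve$ and the part $E$ at second order. The implicit function theorem then gives an exact solution, in which we finally replace the dust by gravitational waves.

\subsection{Null dust from high-frequency news}

The \emph{dust system} is obtained by keeping equation \eqref{uZ} and replacing \eqref{uP} by
\begin{equation}\label{dust}
\partial_uP=-\tfrac18N^2-a^2,
\end{equation}
where the amplitude $a(u,x)$ vanishes near the ends of the interval considered. That high-frequency waves mimic null dust is a classical idea \cite{IB}. We need the following version.

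Let $e_1,\dots,e_5$ be the tensors obtained by applying $D_{\langle I}D_{J\rangle}$ to a real orthonormal basis of $\ell=2$ harmonics. The function $\sum_je_j^2$ is rotationally invariant, so after a common rescaling it equals 16. Define
\begin{equation}\label{w}
w_\lambda=a\sum_{j=1}^5e_j\,\frac{\sin(j\lambda u)}{j\lambda}.
\end{equation}

\begin{lemma}\label{lem:hf}
Let $X$ solve the dust system on a compact interval, with shear $C$ and amplitude $a$. Let $X_\lambda$ be the vacuum solution with the same initial data and shear $C+w_\lambda$. Then $X_\lambda-X=O(1/\lambda)$ in $\cX^q$. This is uniform in $u$, for initial data bounded in $\cX^q$ and for $C,a$ bounded in $C^2_uH^q$. The final values also converge together with their first derivatives with respect to the initial data, $C$ and $a$.
\end{lemma}

\begin{proof}
The news $N_\lambda=N+a\sum_je_j\cos(j\lambda u)+O(1/\lambda)$ is bounded. Up to $O(1/\lambda)$, the difference $\frac18N_\lambda^2-\frac18N^2-a^2$ is a finite sum of terms $g\cos(j\lambda u)$, with $j\geq1$ and $g$ bounded in $C^1_uH^q$. An integration by parts shows that their integrals are $O(1/\lambda)$. This proves the claim for $P$, and it is obvious for $C$.

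Suppose it holds below weight $k$. In the equation for the component of weight $k$, we may replace $X_\lambda$ by $X$ at a cost $O(1/\lambda)$. By Lemma \ref{lem:str}(a), the result is at most linear in $N_\lambda$. Its coefficients are $C^1$ in $u$ and independent of $\lambda$, so the same integration by parts replaces $N_\lambda$ by $N$. This completes the induction.

The final values are continuous polynomial maps whose degree is bounded independently of $\lambda$. For such maps, uniform convergence on bounded sets implies that of the derivatives.
\end{proof}

\subsection{The centre of mass}

Linear momentum displaces the centre of mass at order $\ve$, by \eqref{L1}. We compensate with a spherical pulse emitted about a displaced origin.

\begin{lemma}\label{lem:kick}
Let $m>0$ be a constant and $f$ an $\ell=1$ harmonic. There are smooth data, polynomial in $\ve$,
\begin{equation}
X^0_\ve=\big(\ve C^-,\ \ve(P^--m),\ \ve Z_1+O(\ve^2)\big),
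\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] $Z_1$ has no $E$ part and no NP part, and its centre of mass is $-\frac23D\big(P^-_{[1]}+2mf\big)$.
\item[(b)] For each $\ve$, there are smooth vacuum solutions on $[-1,0]$, labelled by $\lambda$, that start at $X^-_\ve$. Their final data have shear $\ve C^-$ and converge to $X^0_\ve$ in every $\cX^q$ as $\lambda\to\infty$. Their news is $O(\ve^{1/2})$ and is compactly supported in $(-1,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
The BMS translation $f$ maps a vacuum solution with shear $C(u,x)$ to one with shear $C(u+f(x),x)$ \cite{sachs}. Identify a non-radiative solution, meaning one with $N=0$, with its data at $u=0$. On these solutions, $\delta g=\mathcal L_\xi g$ expresses the variation of each component of weight $k$ as a polynomial in the data and their angular derivatives. This polynomial has weight $k-1$, because $f$ scales as a length. By section 2.3 of Ref.~\cite{fakenews}, $\delta C=\delta P=0$ and
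\begin{equation}\label{dL}
\delta L=f\,\partial_uL+F_0\,Df+(\text{terms containing }C).
\end{equation}
The finite translation is thus a polynomial map $S_f$ of the data of order $n$, fixing $X=0$. It commutes with time evolution.

Choose $b\in C_c^\infty((-1,0))$ with $\int b^2du=m$. Take the non-radiative solution through $X^-_\ve$ at $u=-1$, and apply $S_f$. Evolve the result from early times with the dust system, using $N=0$ and $a=\ve^{1/2}\,b(u+f(x))$. At late times the solution is non-radiative. Apply $S_{-f}$ to it, and let $X^0_\ve$ be the resulting data at $u=0$. Only $a^2$ enters, so $X^0_\ve$ is polynomial in $\ve$. It has the stated $C$ and $P$.

Now replace the dust by $w_\lambda$, and translate the entire vacuum solution by $-f$. The news is then supported where $b(u)\ne0$. Lemma \ref{lem:hf} and the continuity of $S_{-f}$ on smooth data give (b).

The order $\ve$ term is a sum of two linear contributions. The free evolution of $(C^-,P^-,0)$ for unit time adds $-\frac23DP^-_{[1]}$ to the centre of mass, and nothing to the $E$ and NP parts. The other contribution is the response to the dust, with $C=0$. Before $S_{-f}$ is applied, it obeys $\partial_uL=\frac23b^2(u+f)\,Df$. So it ends with $F_0=2m$, $L=\frac23mDf$, and no $E$ or NP part. By \eqref{dL}, $S_{-f}$ changes $L$ to $-\frac43mDf$.

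It remains to show that the linearised translation creates no harmonics of $t_k$ with $\ell\le k-2$. Let $\mathcal V_j$ be the space of smooth components of weight $j$. For $k\geq3$, let $\mathcal R_k\subset\mathcal V_k$ be the subspace with $\ell\ge k-1$. By \eqref{alpha},
\begin{equation}
\mathcal R_k=\cA^{k-2}\mathcal V_2=\cA^{k-3}\mathcal V_3 .
\end{equation}
The linearised generator commutes with $\cA$ and maps $\mathcal V_j$ to $\mathcal V_{j+1}$. It therefore maps $\mathcal V_2$ into $\mathcal V_3=\mathcal R_3$, and $\mathcal R_k$ into $\cA^{k-2}\mathcal V_3=\mathcal R_{k+1}$. This proves (a).
\end{proof}

\subsection{Matching at $O(\ve)$}

On $[0,1]$ we use the dust system with initial data $X^0_\ve$. We prescribe both $C=\ve c$ and $P=\ve p$. By \eqref{dust}, this requires
\begin{equation}\label{a2}
a^2=-\ve\,\partial_up-\tfrac18\ve^2(\partial_uc)^2 .
\end{equation}

Fix $0<m<\min(P^--P^+)$ and let $\sJ=[\frac14,\frac34]$. Choose $\chi\ge0$ in $C^\infty_c((0,1))$, positive on $\sJ$, with $\int\chi^2du=1$, and put
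\begin{equation}
p_0=P^++(P^--m-P^+)\int_u^1\chi^2\,du' .
\end{equation}
Then $\partial_up_0<0$ on $\sJ$. Let $c_0$ interpolate smoothly from $C^-$ to $C^+$, with $\partial_uc_0$ supported in the interior of $\sJ$. Define the moments
\begin{equation}
\mu_k[g]=\int_0^1\frac{(1-u)^{k-2}}{(k-2)!}\,g(u)\,du,\qquad 2\le k\le n,
\end{equation}
and choose smooth functions $\varphi_k(u)$, supported in the interior of $\sJ$, with $\mu_j[\varphi_k]=\delta_{jk}$. We take
\begin{equation}\label{ansatz}
c=c_0+\sum_{k=2}^n\varphi_k(u)\,y_k(x)+\eta,\qquad p=p_0+\varphi_2(u)\,z(x)+\kappa M(u).
\end{equation}
Here $y_k\in H^q$ is a trace-free tensor with harmonics $\ell\ge\max(2,k-1)$, and $z$ is an $\ell=1$ harmonic. The function $M$, supported in the interior of $\sJ$, and the constant $\kappa$ will be chosen below.

The term $\eta$ is a loop. A \emph{loop in} an open interval $\sI$, whose closure lies in the interior of $\sJ$, is a smooth tensor $\eta(u,x)$ with finitely many harmonics and the following property: the linear solution about flat space with $C=\eta$, $P=0$ and zero initial data is compactly supported in $\sI$. For example, let $\Upsilon$ be a tensor harmonic of degree $\ell$ and $\phi\in C_c^\infty(\sI)$. Then $(\partial_u^\ell\phi)\Upsilon$ is a loop, by \eqref{chain}.

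Solving \eqref{uZ} gives a mismatch that is polynomial in $\ve$:
\begin{equation}\label{mismatch}
Z(1)-Z^+_\ve=\ve\,\Phi_1+\ve^2\Phi_2+\dots .
\end{equation}
The term $\Phi_1$ is independent of $\eta$ and $\kappa$. By Lemma \ref{lem:kick}(a), it has no $E$ part for any value of the parameters. By \eqref{L1}, its centre of mass is
\begin{equation}
-\tfrac23D\Big(P^-_{[1]}+2mf+\int_0^1p_{0[1]}\,du+z\Big).
\end{equation}
We choose $f$ so that this equals $-\frac23Dz$.

By \eqref{chain}, the linear contribution of a shear $c$ to $\tau_k(1)$ is
\begin{equation}\label{resp}
\alpha_1\cdots\alpha_{k-1}\,\mu_k[c].
\end{equation}
The multiplier is non-zero on the driven harmonics. It grows like $\ell^4$ for $k=2$, and like $\ell^{2k-2}$ for $k\ge3$. So the driven part of $\Phi_1$ is a fixed smooth term plus the image of $y=(y_k)$ under an isomorphism onto the driven subspace of $\cZ^q$. Hence $\Phi_1=0$ at $z=0$ and a unique $y=y^0$, which is smooth.

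\subsection{Matching at $O(\ve^2)$}

Set $y=y^0$ and $z=0$. The second-order part of $Z$ solves the linear equation, with a source given by the quadratic terms of $\cN$ evaluated on the first-order fields. The $E$ part of $\Phi_2$ therefore has the form
\begin{equation}\label{second}
e_\kappa+(\Lambda_0+\kappa\Lambda_M)\,\eta+B(\eta),
\end{equation}
where $e_\kappa\in E$, the maps $\Lambda_0$ and $\Lambda_M$ are linear, and $B$ is quadratic. The term $\kappa M$ does not affect the other first-order fields, so $\Lambda_M$ is given by the $M$ terms in \eqref{chain}.

We shall not need to know $e_\kappa$ or $\Lambda_0$. The map $B$ is the self-interaction of the loop, so it commutes with rotations. It is additive on loops in disjoint intervals, because the source is local in $u$.

\begin{lemma}\label{lem:second}
There is a choice of $M$ such that the following holds for all sufficiently small $\kappa\neq0$. There are a loop $\eta^0$ and a space of loops $\cW$, with $\dim\cW=\dim E$, such that \eqref{second} vanishes at $\eta^0$ and its derivative along $\cW$ at $\eta^0$ is invertible.
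\end{lemma}

Seeking a regular zero of a quadratic map is a standard device in control theory \cite{AS}. We use B\'ar\'any's theorem \cite{Barany} in the following form. If $v\in\mathbb R^d$ lies in the convex cone generated by each of $d$ sets $S_1,\dots,S_d$, then $v$ is a non-negative combination of $d$ vectors, one from each $S_j$.

\begin{proof}
\emph{Step 1: the span of $B$.} Choose an interval $\sI$ for which the span $W\subset E$ of the values of $B$ on loops in $\sI$ has the smallest possible dimension. Every subinterval of $\sI$ then gives the same span $W$, which is invariant under rotations.

We claim that $E_1\subset W$. Contract \eqref{uL} with a Killing vector $Y$ and integrate by parts, using the two-dimensional identity
\[
D_JC_{KI}-D_IC_{KJ}=\omega_{JK}D^LC_{LI}-\omega_{IK}D^LC_{LJ}.
\]
For $C=\eta$, this gives the usual flux of angular momentum,
\begin{equation}\label{Jflux}
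\int du\,d\Omega\;Y^I\partial_uL_I=\frac16\int du\,d\Omega\;\partial_u\eta^{IJ}\,\mathcal L_Y\eta_{IJ}.
\end{equation}
Take orthonormal electric $\ell=2$ harmonics with $\mathcal L_Y\Upsilon_1=\Upsilon_2$ and $\mathcal L_Y\Upsilon_2=-\Upsilon_1$. Let $\eta=g\Upsilon_1+\dot g\Upsilon_2$, where $g=\ddot\phi\not\equiv0$ and a dot denotes $\partial_u$. Then \eqref{Jflux} equals $-\frac13\int\dot g^2du\ne0$. Since $E_1$ is the only $\ell=1$ representation in $E$, the claim follows.

\emph{Step 2: the coupling to the mass.} Choose $M$ with $M=e^u$ on $\sI$, and let $\sI_0$ be the left half of $\sI$. We claim that $\Lambda_M$ maps the loops in $\sI_0$ onto $E/E_1$.

Fix a harmonic $\Upsilon$ with $2\le\ell\le n-2$. For $\phi\in C_c^\infty(\sI_0)$, take the loop with $\tau_{\ell+1}=\phi\Upsilon$. It has $\tau_\ell=\dot\phi\Upsilon/\alpha_\ell$, and $\tau_k=0$ for $k\ge\ell+2$. The response $\tau'_k\Upsilon$ at first order in $M$ starts from zero. Since $\alpha_{\ell+1}=0$, it obeys
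\begin{equation}
\dot\tau'_{\ell+2}=\frac{\gamma_{\ell+1}}{\alpha_\ell}M\dot\phi,\qquad
\dot\tau'_{\ell+3}=\alpha_{\ell+2}\tau'_{\ell+2}+\gamma_{\ell+2}M\phi,\qquad
\dot\tau'_{k+1}=\alpha_k\tau'_k\quad(k\ge\ell+3).
\end{equation}
A linear functional on the $\Upsilon$ components of $E$ has the form $\sum_{k=\ell+2}^n\pi_k(1)\tau'_k(1)$. If $\ell=2$, then $\pi_4(1)=0$, because $E$ excludes the NP part. Extend the coefficients to polynomials in $u$ by $\dot\pi_k=-\alpha_k\pi_{k+1}$, with $\pi_{n+1}=0$. These $\alpha_k$ are non-zero, so all the $\pi_k$ vanish if $\pi\equiv\pi_{\ell+2}$ does. Differentiating $\sum_k\pi_k\tau'_k$ shows that the functional equals
\begin{equation}
\int M\big(\nu_1\pi\dot\phi+\nu_2\dot\pi\phi\big)du,\qquad
\nu_1=\frac{\gamma_{\ell+1}}{\alpha_\ell},\qquad\nu_2=-\frac{\gamma_{\ell+2}}{\alpha_{\ell+2}}>0 .
\end{equation}
If it vanishes for all $\phi$, then, since $M=e^u$,
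\begin{equation}\label{key}
(\nu_2-\nu_1)\,\dot\pi=\nu_1\pi .
\end{equation}
For $\ell\ge3$ we have $\nu_1\neq0$, and the only polynomial solution is $\pi=0$. For $\ell=2$ we have $\nu_1=0$, so $\pi$ is constant, and $\pi(1)=0$ again gives $\pi=0$. This proves the claim.

As $E_1\subset W$, there is a finite-dimensional space $\cW_0$ of loops in $\sI_0$ that $\Lambda_M$ maps isomorphically onto $E/W$. The determinant of $\Lambda=\Lambda_0+\kappa\Lambda_M:\cW_0\to E/W$ is a non-zero polynomial in $\kappa$. So this map is an isomorphism for all small $\kappa\ne0$.

\emph{Step 3: the values of $B$.} We claim that, for each $v\in W$, every subinterval of $\sI$ carries a loop with $B(\eta)=v$ and $\Lambda\eta=0$ in $E$.

First, the values of $B$ on the loops in any subinterval generate $W$ as a convex cone. Otherwise, some non-zero functional on $W$ would be non-negative on all these values. But $E$ contains no invariant vector, so the functional averages to zero over each rotation orbit. It would then vanish on all the values, although they span $W$.

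Next, apply B\'ar\'any's theorem to $\dim W$ disjoint subintervals. We obtain $v=\sum_j\sigma_jB(\eta_j)$ with $\sigma_j\geq0$, and hence $v=B\big(\sum_j\sqrt{\sigma_j}\,\eta_j\big)$. So $v$ is a value of $B$ in every subinterval.

Finally, take $1+\dim E$ loops $\hat\eta_j$ in disjoint subintervals, each with $B(\hat\eta_j)=v$. There are real numbers $b_j$ with $\sum b_j\Lambda\hat\eta_j=0$ and $\sum b_j^2=1$. The loop $\sum b_j\hat\eta_j$ has the required properties.

\emph{Step 4: a regular zero.} Let $v_i$ be a basis of $W$. By Step 3, there are loops $\eta_i^\pm$, in disjoint subintervals of the right half of $\sI$, with $B(\eta_i^\pm)=\pm v_i$ and $\Lambda\eta_i^\pm=0$. For $\eta=\eta'+\sum_i(b_i^+\eta_i^++b_i^-\eta_i^-)$, with $\eta'\in\cW_0$, expression \eqref{second} becomes
\begin{equation}
e_\kappa+\Lambda\eta'+B(\eta')+\sum_i\big[(b_i^+)^2-(b_i^-)^2\big]v_i .
\end{equation}
Since $B(\eta')\in W$, Step 2 provides an $\eta'$ for which this lies in $W$. We then make it vanish by a choice of the $b_i^\pm$ with every $b_i^+\ne0$. Along $\cW=\cW_0\oplus\operatorname{span}\{\eta_i^+\}$, the derivative is block triangular with invertible diagonal blocks.
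\end{proof}

We fix $\kappa$ as in the lemma, small enough that $\partial_u(p_0+\kappa M)<0$ on $\sJ$.

\subsection{The exact solution}

Let $\theta=(y,z,\eta)$, with $\eta\in\eta^0+\cW$. Define $\Psi(\ve,\theta)$ from the mismatch \eqref{mismatch} as follows: divide its driven and centre of mass parts by $\ve$, divide its $E$ part by $\ve^2$, and omit its NP part. Since $\Phi_1$ has no $E$ part, $\Psi$ is a continuous polynomial in $(\ve,\theta)$.

At $\ve=0$, $\Psi$ vanishes at $\theta^0=(y^0,0,\eta^0)$. Its $\theta$-derivative there is block triangular, because $\Phi_1$ does not depend on $\eta$. We have shown that the diagonal blocks are invertible. The implicit function theorem therefore gives, for all small $\ve$, a zero $\theta_\ve$ with invertible derivative, and $\theta_\ve\to\theta^0$ as $\ve\to0$.

For small $\ve>0$, the right-hand side of \eqref{a2} is then strictly positive on a neighbourhood of $\sJ$. Outside $\sJ$ it equals $\ve\chi^2(P^--m-P^+)$. Its square root $a$ is thus smooth in $u$ with values in $H^q$, compactly supported in $(0,1)$, and of size $O(\ve^{1/2})$.

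Fix such an $\ve$. We introduce one more unknown, a small function $\rho\in H^q$, and add $\varphi_2(u)\rho(x)$ to the right-hand side of \eqref{a2}. The amplitude $a\in C^2_uH^q$ depends smoothly on $(\theta,\rho)$ near $(\theta_\ve,0)$. Solve the dust system with shear $\ve c$ and this amplitude. Let $\Theta(\theta,\rho)$ be the mismatch of $P$ and $Z$ at $u=1$, again without the NP part. Its $P$ component is exactly $-\rho$. Hence $\Theta$ vanishes at $(\theta_\ve,0)$ and has invertible derivative there.

Now replace $X^0_\ve$ by the final data in Lemma \ref{lem:kick}(b), and replace the dust by the wave \eqref{w}. This gives a vacuum solution on $[-1,1]$, with mismatch $\Theta_\lambda(\theta,\rho)$. By Lemma \ref{lem:hf}, $\Theta_\lambda\to\Theta$ in $C^1$ on a neighbourhood of $(\theta_\ve,0)$. For large $\lambda$, the contraction mapping theorem gives a zero of $\Theta_\lambda$, which tends to $(\theta_\ve,0)$ as $\lambda\to\infty$.

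The corresponding vacuum solution starts at $X^-_\ve$. Its final shear is $\ve C^+$ by construction. Its NP part is conserved, and so takes the required final value by (i). All the other components match because $\Theta_\lambda=0$. Thus the solution ends exactly at $X^+_\ve$.

\subsection{Smoothness}

So far, $y_k$ and $\rho$ are only known to lie in $H^q$. Let $C_\lambda=\ve c+w_\lambda$ be the shear on $[0,1]$. By Duhamel's formula and Lemma \ref{lem:str}(b), $Z(1)$ is the sum of three terms: a smooth term coming from $Z(0)$, the linear response \eqref{resp} to $C_\lambda$, and an element of $\cZ^{q+2}$. But $Z(1)$ is smooth, as are $P(0)$ and $P(1)$. The growth of the multipliers in \eqref{resp}, together with \eqref{uP}, therefore gives
\begin{equation}\label{gain}
\mu_k[C_\lambda]\in H^{q+2}\quad(2\le k\le n),\qquad \frac18\int_0^1(\partial_uC_\lambda)^2du\in C^\infty .
\end{equation}

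Neither \eqref{a2} nor \eqref{w} contains angular derivatives of the unknowns, and $z$ and $\eta$ are smooth. So, at each point $x$, the quantities in \eqref{gain} are smooth functions of $x$ and of the values $y_k(x)$ and $\rho(x)$. As $\lambda\to\infty$, they converge to $\ve y_k(x)$ and $\rho(x)$ respectively, up to terms independent of these values. By the integration by parts used in Lemma \ref{lem:hf}, the convergence is $C^1$ in these values, uniformly in $x$. For large $\lambda$, the Jacobian is thus invertible at every point.

The finite-dimensional implicit function theorem now expresses the continuous fields $y_k$ and $\rho$, locally, as smooth functions of $x$ and of the quantities in \eqref{gain}. Hence $y_k,\rho\in H^{q+2}$. The argument can be repeated with the same $\lambda$, so these fields are smooth, and so is the news.

The news vanishes near $u=\pm1$, and it is $O(\ve^{1/2})$ once $\lambda$ is large enough. It cannot vanish identically on a generator, since $P^+<P^-$. This completes the proof of Theorem \ref{thm}. \qed

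\section{Discussion}\label{sec:dis}

We have found necessary and sufficient conditions for one set of Bondi data to evolve into another, at any finite order, by radiation emitted in every direction. Ref.~\cite{tower} showed that the NP charges sit in the two towers at order $1/r^3$. Theorem \ref{thm} shows that, once they are fixed and mass is lost at every angle, everything else in both towers is freely adjustable. In the proof, the special role of the NP charges is visible in equation \eqref{key}. The coefficient $\nu_1$ vanishes only for $\ell=2$, and it does so because the expansion of $t_{IJ}$ has no $1/r^2$ term.

The theorem also glues solutions that are radiating at the two cuts. One first switches off the news smoothly over a short interval after the first cut, and over a short interval before the second. This preserves \eqref{cond}, and the theorem supplies the remaining piece.

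The result has three limitations. First, it concerns the $1/r$ expansion. Existence theorems for vacuum metrics near a piece of null infinity are available \cite{HVZ}, but we make no claim about a regular interior, which imposes further conditions such as positivity of the Bondi energy. Secondly, the time $T$ required depends on $n$ and on the data. We have not determined whether it can be made arbitrarily small, and we make no claim about matching all orders at once. Thirdly, we have assumed peeling. It would be interesting to find the corresponding theorem for the polyhomogeneous expansions of Ref.~\cite{poly}.

\appendix

\section{Structure of the hierarchy}\label{app}

We use the vacuum equations in the form (28)--(32) of Ref.~\cite{MW}. With $\nabla$ the derivative of $h_{IJ}$, the hypersurface equations are
\begin{align}
\partial_r\beta&=\tfrac r{16}\,h^{IK}h^{JL}\partial_rh_{IJ}\,\partial_rh_{KL},\label{hb}\\
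\partial_r\big(r^4e^{-2\beta}h_{IJ}\partial_rU^J\big)&=2r^4\partial_r(r^{-2}\nabla_I\beta)-r^2h^{JK}\nabla_J\partial_rh_{IK},\label{hU}\\
2e^{-2\beta}\partial_rV&=R[h]-2h^{IJ}(\nabla_I\nabla_J\beta+\nabla_I\beta\,\nabla_J\beta)+r^{-2}e^{-2\beta}\nabla_I\partial_r(r^4U^I)\notag\\
&\quad-\tfrac12r^4e^{-4\beta}h_{IJ}\partial_rU^I\partial_rU^J.\label{hV}
\end{align}
The evolution equation sets to zero the symmetric $h$-trace-free part of
\begin{equation}\label{ev}
r\partial_r(r\partial_uh_{IJ})-\tfrac12\partial_r(rV\partial_rh_{IJ})-2e^\beta\nabla_I\nabla_Je^\beta+h_{IK}\nabla_J\partial_r(r^2U^K)+\mathcal S_{IJ}.
\end{equation}
Here $\mathcal S_{IJ}$ is a sum of contractions, with $h$ and its inverse, of the tensors $r^4e^{-2\beta}\partial_rU\,\partial_rU$, $r^2\partial_rh\,\nabla U$ and $r^2U\,\nabla\partial_rh$. We shall not need their coefficients.

\subsection*{Proof of Lemma \ref{lem:str}}

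Integrating \eqref{hb}--\eqref{hV} term by term expresses each coefficient of $\beta$, $U$ and $V$ as a covariant polynomial in $F_0$, $L$, the $t_k$ and their angular derivatives. Now take the $\omega$-trace-free part of the evolution equation. At order $r^{1-k}$, its $u$-derivative terms are $(1-k)\partial_ut_k$, plus terms linear in $\partial_ut_j$ with $j<k$. By induction, $\partial_ut_k$ is a polynomial that is at most linear in $N$. The equations are invariant when $u$ and $r$ are scaled with weight 1 and the data with their weights, so this polynomial has weight $k-1$. Together with \eqref{uL}, this proves \eqref{uZ} and (a).

For (b), we introduce a second grading. Assign the \emph{degrees}
\begin{equation}
\deg D=1,\quad\deg r=2,\quad\deg\partial_u=0,\quad\deg t_k=2k,\quad\deg N=2,\quad\deg P=4,\quad\deg L=5 .
\end{equation}
A series has degree at most $d$ if each of its monomials does. Then $h$ and its inverse have degree 0, $\nabla$ raises the degree by at most 1, $\deg R[h]\le2$ and $\deg F_0\le4$. Equations \eqref{hb}--\eqref{hV} give, in turn,
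\begin{equation}
\deg\beta\le0,\qquad\deg U\le-1,\qquad\deg V\le4 .
\end{equation}
The integration constants $L/r^3$ and $F_0$ respect these bounds. Every term of \eqref{ev} then has degree at most 2. By the same induction as before, the polynomial for $\partial_ut_k$ has degree at most $2k$.

For $X\in\cX^q$ and $N\in H^q$, a differentiated field of degree $d$ lies in $H^{q+2-d}$. The linear terms of $\partial_ut_k$ therefore lie in $H^{q-2k+2}$. Every field has degree at least 2, so each factor of a non-linear monomial has degree at most $2k-2$, and lies in $H^{q-2k+4}$. This space is an algebra, since $q\ge2n$. In \eqref{uL}, the linear $C$ terms lie in $H^{q-3}$, while the $P$ term and the quadratic terms lie in $H^{q-1}$. This proves (b). \qed

\subsection*{The linearised equations}

The background $X=(0,M,0)$ has $h=\omega$, $\beta=U=0$ and $V=r-2M$. At linear order $\beta=0$. Writing $U=\sum_kU_k\,r^{-k-1}$, equation \eqref{hU} gives
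\begin{equation}
U_2=L,\qquad U_k^I=\frac{k}{(k+1)(k-2)}D_Jt_k^{IJ}\quad(k\ne2).
\end{equation}
The coefficient of $r^{-k}$ in \eqref{ev} gives, for $k\ge2$,
\begin{equation}
\partial_ut_{k+1\,IJ}=-\frac{k-1}2\,t_{k\,IJ}-\frac{k-1}k\,D_{\langle I}U_{k\,J\rangle}+\frac{(k-1)^2}k\,M\,t_{k-1\,IJ},
\end{equation}
in agreement with equations (3.16) and (3.17) of Ref.~\cite{Mac}. On a tensor harmonic,
\begin{equation}\label{eig}
D_{\langle I}D^Kt_{J\rangle K}=-\tfrac12(\ell-1)(\ell+2)\,t_{IJ}.
\end{equation}
This yields $\alpha_k$ and $\gamma_k$ for $k\ge2$, with $\gamma_3=0$ because $t_2=0$.

Finally, on vector harmonics $\Box-1=-\ell(\ell+1)$. The operator $D_ID^J$ has the same eigenvalue on electric harmonics and annihilates magnetic ones. Substituting $F_0=-2P-\frac12D_ID_JC^{IJ}$, the linear part of \eqref{uL} becomes
\begin{equation}
\partial_uL_I=-\tfrac23D_IP\pm\tfrac16\ell(\ell+1)D^JC_{IJ}.
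\end{equation}
This gives \eqref{L1} and, with \eqref{eig}, the first equation in \eqref{chain}.

\end{document}
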